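\documentclass[11pt,letterpaper]{article}

\usepackage{times,mathptmx}
\usepackage[small,it]{caption}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{A Few Empty Seats:\\ Near-Optimal Deterministic Selection from the Selectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ agents who cast weighted votes for one another, and wish to select $k$ of them with a large total vote, in such a way that no agent can affect its own selection. Alon, Fischer, Procaccia, and Tennenholtz showed that randomized mechanisms achieve an approximation ratio that tends to one as $k$ grows, whereas deterministic mechanisms that select exactly $k$ agents achieve no finite ratio. For deterministic mechanisms that may leave seats empty, the best known ratios are $k$ for unweighted votes, and roughly $2n/k$ when $k\geq 2\sqrt n$.

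We show that randomization is not needed for near-optimal selection. Our main result is a deterministic strategyproof mechanism that selects at most $k$ agents and has an approximation ratio of $1+o(1)$, for arbitrary weights, as soon as $k$ exceeds a fixed power of $\log n$. If all agents cast the same total weight, a ratio of $1+o(1)$ is achievable in the same range with exactly $k$ agents. Our second result is a deterministic strategyproof mechanism that selects at most $k$ agents and has a ratio of $2+\bigO(k^{-1/4})$, with no restriction on $n$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In many elections the voters are also the candidates. A society elects its council, researchers review one another's proposals, and web sites determine by their links which sites are displayed first. Alon, Fischer, Procaccia, and Tennenholtz~\cite{AFPT} model such situations by a directed graph on $n$ \emph{agents}, in which an edge stands for a vote. The task is to fill $k$ seats with agents of large total indegree. Agents want a seat for themselves, so we require the mechanism to be \emph{strategyproof (SP)}, or \emph{impartial}: the votes that an agent casts must have no effect on whether it is selected.

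The two main results of~\cite{AFPT} suggest that this is a problem for which randomization is indispensable. A mechanism based on a random partition of the agents has an approximation ratio of $1+\bigO(k^{-1/3})$. In contrast, no deterministic SP mechanism that selects exactly $k$ agents has a finite ratio, for any $1\le k<n$. This is unfortunate, as organizations are often unwilling to award seats or grants by lottery.

The impossibility rests on a parity argument, and so depends on every seat being filled. A conference or a funding agency, however, can usually accept slightly fewer submissions than it has room for. It was already observed in~\cite{AFPT} that a finite, though very large, ratio becomes possible when seats may stay empty. This leaves a basic question. Are deterministic mechanisms inherently far from optimal, or do a few empty seats make up for the lack of randomness? We show that the latter is the case, unless $k$ is very small compared to $n$.

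\bigskip
\noindent\textbf{Context and related work.}
Impartiality was introduced by de Clippel et al.~\cite{dCMT} for dividing a dollar, and by Alon et al.~\cite{AFPT} and Holzman and Moulin~\cite{HM} for selection. Fischer and Klimm~\cite{FK} found an optimal randomized mechanism for $k=1$. Additive guarantees for the deterministic selection of one agent are studied in~\cite{CFHK}.

Two papers are closest to ours. Bjelde, Fischer, and Klimm~\cite{BFK} gave a deterministic SP mechanism for unweighted graphs that selects one or two agents and has ratio $k$ for every $k\geq2$. They also proved that no deterministic SP mechanism selecting at most $k$ agents has a ratio below $k/(k-1)$. Cembrano, Griesbach, and Stahlberg~\cite{CGS} used a system of overlapping partitions to obtain a ratio of roughly $\lceil 2n/k\rceil$ for weighted graphs, provided that $k$ is at least about $2\sqrt n$. Their ratio is bounded only when $k=\Omega(n)$ and is never below three, and they name the remaining gap as the main direction for future work. Ratios close to one were known when every agent votes for far fewer than $k$ others~\cite{TO,CKM}. We make no such assumption.

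Several of our ingredients are borrowed. Ignoring the votes inside a block of a partition, and treating forward and backward edges separately, both go back to~\cite{AFPT}; see also~\cite{BFK}. Selecting an agent that would win if it changed its own votes is an idea of Tamura and Ohseto~\cite{TO}, also used in~\cite{KLMP}. Goldberg and Hartline~\cite{GH} round a statistic on a randomly shifted grid so that slightly different views of an input agree. Aggarwal et al.~\cite{AFGHIS} and Ben-Zwi et al.~\cite{BNW} derandomize auctions by hat-guessing strategies, in which the reports of the other agents take the place of coins. Our masks are inspired by both techniques. We also use parking~\cite{KW}, a power soft-max~\cite{EMMZ}, systematic sampling~\cite{Madow}, and the fact that codes yield low-rank matrices that are entrywise close to the identity (see~\cite{Alon}).

\bigskip
\noindent\textbf{Our results and techniques.}
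All our mechanisms are deterministic and allow arbitrary nonnegative weights. We call a mechanism \emph{inexact} if it selects at most $k$ agents, and \emph{exact} if it always selects $k$. Table~\ref{tab:results} summarizes the bounds for inexact mechanisms.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Range} & \textbf{Previous upper bound} & \textbf{This paper}\\
\hline
any $n$ & $k$ (unweighted)~\cite{BFK} & $2+\bigO(k^{-1/4})$\\
\hline
$k\geq(\log n)^{1/c}$ & $k$ (unweighted)~\cite{BFK} & $1+\bigO(k^{-c})$\\
\hline
$k\geq 2\sqrt n$, $k$ even & $\lceil 2n/k\rceil$~\cite{CGS} & $1+\bigO(k^{-c})$\\
\hline
\end{tabular}
\caption{Approximation ratios of deterministic SP inexact mechanisms for large $k$, where $c>0$ is an absolute constant. The known lower bound is $k/(k-1)$~\cite{BFK}.}
\label{tab:results}
\end{table}

We begin in Section~\ref{sec:park} with the first constant ratio that holds for any number of agents.

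\medskip
\noindent\textbf{Theorem~\ref{thm:park}.} \emph{For all sufficiently large $k$ and all $n>k$, there is a deterministic SP inexact $k$-selection mechanism with an approximation ratio of $2+\bigO(k^{-1/4})$.}
\medskip

Section~\ref{sec:main} contains our main result. Throughout the paper $c=1/102$, and logarithms are to base two.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.} \emph{For all sufficiently large $k$ and all $n$ with $k<n\leq 2^{k^c}$, there is a deterministic SP inexact $k$-selection mechanism with an approximation ratio of $1+\bigO(k^{-c})$. For unweighted graphs there is such a mechanism that leaves only $\bigO(k^{1-c})$ seats empty.}
\medskip

The mechanism replaces the random partition by partitions that are chosen after looking at the graph. Each agent must be judged by a choice made without its own votes, and the difficulty is to make these choices nearly consistent on \emph{every} graph. To this end, each group of agents adds to its own statistics a \emph{mask}, which is a linear combination of the statistics of the other groups. The masked statistics lie close to a space of low dimension, and a union bound over this space takes the place of a union bound over all graphs.

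Finally, the empty seats can be filled if every agent casts the same total weight. This is the case, for example, when every agent divides one unit among the others~\cite{dCMT,ALMRW}, or approves the same number of others.

\medskip
\noindent\textbf{Theorem~\ref{thm:exact}.} \emph{For all sufficiently large $k$ and all $n$ with $k<n\leq 2^{k^c}$, there is a deterministic SP exact $k$-selection mechanism with an approximation ratio of $1+\bigO(k^{-c/2})$ on graphs in which the outgoing weights of every agent sum to one.}

\section{The Model}
\label{sec:model}

The set of agents is $N=\{1,\ldots,n\}$. A \emph{graph} $G$ is given by weights $w(i,j)\geq0$ for $i,j\in N$, with $w(i,i)=0$. It is \emph{unweighted} if all weights are $0$ or $1$. The \emph{indegree} of $j$ is $\deg(j,G)=\sum_i w(i,j)$, and we write
\[
\deg(S,G)=\sum_{j\in S}\deg(j,G),\qquad \opt_k(G)=\max_{|S|\leq k}\deg(S,G).
\]
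We will often use that $\opt_{k'}(G)\geq(k'/k)\opt_k(G)$ for $k'\leq k$. For $A\subseteq N$, let $G\sm A$ be the graph in which the \emph{outgoing} weights of the agents in $A$ are set to zero. These agents remain in the graph. We abbreviate $G\sm\{j\}$ to $G\sm j$.

A \emph{deterministic mechanism} is a function $f$ that maps each graph to a subset of $N$. It is an \emph{inexact $k$-selection mechanism} if $|f(G)|\leq k$ for all $G$, and an \emph{exact} one if $|f(G)|=k$ for all $G$. It is \emph{strategyproof (SP)} if, for every $j$, the graph $G\sm j$ determines whether $j\in f(G)$. It has an \emph{approximation ratio} of $\alpha$ if $\opt_k(G)\leq\alpha\cdot\deg(f(G),G)$ for all $G$. Note that an inexact mechanism is still compared with the best $k$ agents.

For a vector $x$ indexed by agents we write $x(A)=\sum_{j\in A}x_j$. All constants hidden in $\bigO(\cdot)$ are absolute.

\section{Mechanisms for Any Number of Agents}
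\label{sec:park}

A natural SP rule selects $j$ if it is among the top $m$ agents in $G\sm j$. This rule never misses a top agent, but it may select far too many: in a complete graph every agent comes first once its own votes are deleted. The trouble lies in near-ties. We show that these can be removed, at little cost, if all edges point in one direction.

Call a graph $H$ \emph{forward} if $w(i,j)>0$ implies $i<j$. Let
\[
\gamma=k^{-5/4},\qquad b=\lceil k^{3/4}\rceil,\qquad m=\lfloor k/2\rfloor-3b,
\]
where $k$ is large enough that $m\geq1$. The \emph{level} of an agent $j$ of positive indegree is $\lfloor\log_{1+\gamma}\deg(j,H)\rfloor$. These agents are \emph{parked} in increasing order of their indices: each receives as its \emph{slot} the largest integer that does not exceed its level and is not yet taken. Slots may be negative.

\medskip
\noindent\textbf{The Parking Mechanism}
\begin{enumerate}
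\item Let $H$ consist of the edges $(i,j)$ of $G$ with $i<j$. Select every agent $j$ with $\deg(j,H)>0$ that holds one of the $m$ highest slots in $H\sm j$.
\item Do the same for the edges $(i,j)$ with $i>j$, with the order of the agents reversed.
\end{enumerate}

The decision about $j$ uses only $G\sm j$, so the mechanism is SP. For the analysis, let $\lambda_r(H)$ be the $r$th highest level, counted with multiplicity, and let $\sigma_r(H)$ be the $r$th highest occupied slot. Both are $-\infty$ if fewer than $r$ agents have positive indegree.

\begin{lemma}
\label{lem:park}
For every $r\geq1$ we have $\sigma_r=\min_{1\leq u\leq r}\,\bigl(\lambda_u-(r-u)\bigr)$.
\end{lemma}
\begin{proof}
We may assume that at least $r$ agents are parked. Slots are distinct integers and do not exceed levels, so $\sigma_r\leq\sigma_u-(r-u)\leq\lambda_u-(r-u)$ for all $u\leq r$. Conversely, follow the consecutive occupied slots upward from $\sigma_r$, and let $\sigma_u$ be the last one. Then $\sigma_r=\sigma_u-(r-u)$. Since slot $\sigma_u+1$ is free, every agent of level greater than $\sigma_u$ is parked above $\sigma_u$. There are thus at most $u-1$ such agents, that is, $\lambda_u\leq\sigma_u$.
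\end{proof}

\begin{theorem}
\label{thm:park}
For all sufficiently large $k$ and all $n>k$, there is a deterministic SP inexact $k$-selection mechanism with an approximation ratio of $2+\bigO(k^{-1/4})$.
\end{theorem}
\begin{proof}
Let $S$ be the set selected in Step 1 of the Parking Mechanism. Since $H$ is forward, the votes of $j$ do not affect the levels of agents $1,\ldots,j$. Hence $j$ has the same slot in $H$ as in $H\sm j$.

We first show that $|S|\leq k/2$. Let $T$ consist of $\lfloor k/2\rfloor$ parked agents of highest level in $H$, or of all parked agents if there are fewer. Call $i$ \emph{strong} if deleting its votes lowers the levels of more than $b$ members of $T$ by more than $b$ each, where indegree zero counts as level $-\infty$. If the level of $j$ drops by more than $b$, then its indegree drops by a factor of more than $(1+\gamma)^b\geq1+\gamma b$. So $i$ supplies more than a fraction $\gamma b/(1+\gamma b)$ of the indegree of $j$. For a given $j$ this holds for at most $1+1/(\gamma b)\leq1+\sqrt k$ agents $i$. The number of strong agents is therefore at most $(k/2)(1+\sqrt k)/b\leq b$.

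If $i$ is not strong, then $\lambda_u(H\sm i)\geq\lambda_{u+b}(H)-b$ for all $u\leq m$. By Lemma~\ref{lem:park},
\[
\sigma_m(H\sm i)\geq\sigma_{m+b}(H)-b\geq\sigma_{m+2b}(H).
\]
Thus a selected agent is strong or holds one of the $m+2b$ highest slots in $H$, and $|S|\leq m+3b\leq k/2$.

We now bound the value of $S$. Lemma~\ref{lem:park} gives $\sigma_m(H\sm j)\leq\sigma_m(H)$, so $S$ contains the holders of the $m$ highest slots in $H$. Let $r\leq m$, and suppose that the $r$th largest indegree $d_r$ is positive. As $\sigma_r\geq\lambda_r-r+1$, the holder of the $r$th highest slot has indegree at least $(1+\gamma)^{-r}d_r\geq(1-k^{-1/4})d_r$. Therefore
\[
\deg(S,H)\geq(1-k^{-1/4})\,\frac mk\,\opt_k(H)=\Bigl(\frac12-\bigO(k^{-1/4})\Bigr)\opt_k(H).
\]
The same bounds hold for the graph $H'$ and the set $S'$ of Step 2. The theorem follows because $\deg(S\cup S',G)\geq\deg(S,H)+\deg(S',H')$ and $\opt_k(G)\leq\opt_k(H)+\opt_k(H')$.
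\end{proof}

For unweighted graphs we can use the mechanism of~\cite{BFK}, whose ratio is $k$, for the finitely many remaining values of $k\geq2$. The ratio is then bounded by an absolute constant for all $n>k\geq2$.

\section{Near-Optimal Mechanisms}
\label{sec:main}

The Parking Mechanism loses a factor of two because it splits the votes for an agent into two parts. To approach a ratio of one, we must consider almost all of these votes together.

\subsection{Inexact Mechanisms}
\label{subsec:inexact}

Consider first the following attempt. Fix a small family of $p$ partitions of $N$ such that any two agents rarely share a block. On every graph, some partition in the family has little weight inside its blocks, and we would like to use it in place of a random one. But the partition applied to agent $j$ must be computed from $G\sm j$. If different agents arrive at different partitions, we lose control of the number of selected agents.

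Suppose then that we round the costs of the $p$ partitions to a grid before comparing them. Agents now disagree only when a cost is close to a grid point. We can confine disagreement to few agents by letting the grid drift slowly as we move through the list of agents. The price is that each cost that crosses a grid point may cause a switch to another partition. If all $p$ costs cross, then all $p$ partitions may be in use, and each of them may be used exactly where it is bad.

Our remedy is to let different intervals of agents choose their partitions separately, and to shift the grid of each interval by a mask computed from the costs in the other intervals. The mask ignores the votes of the interval itself, so its members agree on it exactly. We will show that on every graph almost all intervals have far fewer than $p$ masked costs near a grid point.

\medskip
\noindent\textbf{Parameters.}
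The mechanism has a real parameter $Q$, larger than a suitable absolute constant, and an integer \emph{target} $k\geq Q^{101}$. It may exceed the target slightly, which we will correct by lowering the target. We assume that $n\leq2^{Q+1}$ is a power of two. Any set of at most $2^Q+1$ agents can be padded with isolated agents to satisfy this. Let
\[
L=\log n+1\leq Q+2,\qquad s=Q^2,\qquad \mu=Q^{29},\qquad a=k/Q^9,
\]
and fix primes $p\in[Q^7,2Q^7]$ and $P\in[Q^{28},2Q^{28}]$. Note that
\begin{equation}
\label{eq:tail}
(1-1/Q)^s\leq e^{-Q}\leq 1/n .
\end{equation}

\medskip
\noindent\textbf{A fractional selection.}
For $d\geq0$ and $\theta>0$ let $\psi(d,\theta)=\min\{1,(d/\theta)^s\}$. Let $\psi(d,0)$ be $1$ if $d>0$ and $0$ otherwise. Then $\psi$ is nondecreasing in $d$, and continuous and nonincreasing in $\theta$. For real $t>0$ define
\[
\theta_t(G)=\min\Bigl\{\theta\geq0:\ \sum_j\psi(\deg(j,G),\theta)\leq t\Bigr\},\qquad
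x^t_j(G)=\psi\bigl(\deg(j,G),\theta_t(G)\bigr).
\]
The entries of $x^t(G)$ sum to $\min\{t,n_+(G)\}$, where $n_+(G)$ is the number of agents of positive indegree. The threshold $\theta_t(G)$ can only decrease when $t$ grows or votes are deleted. Our aim is to round $x^k(G)$.

\medskip
\noindent\textbf{Intervals and partitions.}
By an \emph{interval} we mean a dyadic interval of $N$: the set $N$ itself, its two halves, their halves, and so on down to singletons. There are fewer than $2^L$ intervals, and each agent lies in $L$ of them.

Assign to the agents distinct polynomials of degree less than $L$ with coefficients in $\{0,1\}$. For $\ell\in\FF_p$, \emph{partition $\ell$} groups the agents by the values of their polynomials at $\ell$. It has at most $p$ blocks, and we denote the block of $j$ by $B_\ell(j)$. Let $\beta_{j,\ell}(G)$ be the fraction of the indegree of $j$ that comes from $B_\ell(j)$, or $0$ if this indegree is zero. Two distinct agents share a block in fewer than $L$ partitions, so
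\begin{equation}
\label{eq:beta}
\sum_{\ell}\beta_{j,\ell}(G)\leq L .
\end{equation}
The \emph{cost} of partition $\ell$ for an interval $I$ is
\[
V_{I,\ell}(G)=\frac p\mu\sum_{j\in I}x^k_j(G)\,\beta_{j,\ell}(G).
\]

\medskip
\noindent\textbf{Masks.}
In the same way, assign distinct polynomials $g_I$ to the intervals, and let $M_{IJ}$ be the fraction of $u\in\FF_P$ for which $g_I(u)=g_J(u)$ in $\FF_P$. Then $M_{II}=1$, and $0\leq M_{IJ}\leq L/P$ for $I\neq J$. The \emph{mask} is
\[
W_{I,\ell}=r_{I,\ell}+\sum_{J\neq I}M_{IJ}\,V_{J,\ell}(G\sm I).
\]
Here $(r_{I,\ell})$ is a table of constants that does not depend on the graph. It is provided by Lemma~\ref{lem:table}.

\medskip
\noindent\textbf{Rounding.}
For an interval $I$ and a partition $\ell$ we define a set $R(I,\ell)\subseteq I$. Let $\theta_I=\theta_k(G\sm I)$. For $j\in I$ let
\begin{equation}
\label{eq:y}
e_j=\deg(j,G\sm B_\ell(j)),\qquad
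y_j=\begin{cases}\psi(e_j,\theta_I)&\text{if }e_j\geq(1-1/Q)\theta_I,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For each block $B$ of partition $\ell$, go through $I\cap B$ in increasing order and keep a running sum of the $y_j$. An agent belongs to $R(I,\ell)$ if adding its term increases the integer part of this sum.

\medskip
\noindent\textbf{The Masked Partition Mechanism}

\smallskip
\noindent Agents of indegree zero are not selected. For every other agent $j$, let $G'=G\sm j$ and $x'=x^k(G')$, and proceed as follows.
\begin{enumerate}
\item If $\deg(j,G')\geq\theta_{k/Q}(G')$, select $j$ and stop.
\item Let $\varphi\in[0,1)$ be the fractional part of $\frac1\mu\sum_{i\leq j}x'_i$. Let $I$ be the largest interval that contains $j$ and satisfies $x'(I)\leq(1+\varphi)\mu$.
\item Let $\ell\in\FF_p$ minimize $\lfloor V_{I,\ell}(G')+W_{I,\ell}+\varphi/p\rfloor-W_{I,\ell}$, with ties broken in a fixed order.
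\item Select $j$ if and only if $j\in R(I,\ell)$ and $\theta_I\geq\theta_{k+a}(G')$.
\end{enumerate}

The interval in Step 2 exists because $\{j\}$ qualifies. The decision about $j$ uses only the graphs $G\sm j$, $G\sm I$, and $G\sm B_\ell(j)$. Since $j\in I$ and $j\in B_\ell(j)$, each of them is determined by $G\sm j$. The mechanism is therefore SP, whatever the table. Its guarantees are as follows; the proof is given in Appendix~\ref{app:main}.

\begin{proposition}
\label{prop:main}
There is an absolute constant $C$ such that, for all $Q$, $n$, and $k$ as above and a suitable table, the set $S$ selected by the Masked Partition Mechanism on any graph $G$ satisfies
\begin{enumerate}
\item $|S|\leq(1+C/Q)\,k$,
\item $|S|\geq\min\{k,n_+(G)\}-Ck/Q^2$, and
\item $\deg(S,G)\geq(1-C/Q)\,\opt_k(G)$.
\end{enumerate}
\end{proposition}

\begin{theorem}
\label{thm:main}
For all sufficiently large $k$ and all $n$ with $k<n\leq 2^{k^c}$, there is a deterministic SP inexact $k$-selection mechanism with an approximation ratio of $1+\bigO(k^{-c})$. For unweighted graphs there is such a mechanism that leaves only $\bigO(k^{1-c})$ seats empty.
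\end{theorem}
\begin{proof}
Let $Q=k^c$, and use the target $k'=\lfloor(1-C/Q)k\rfloor\geq k/2\geq Q^{101}$. By Proposition~\ref{prop:main}, at most $k$ agents are selected, and their total indegree is at least $(1-C/Q)(k'/k)\opt_k(G)=(1-\bigO(1/Q))\opt_k(G)$.

For the second statement, first add a fictitious agent that receives no votes and gives weight $1/(kQ)$ to each of the $n$ agents. It is never selected. Now $n_+=n$, so at least $k-\bigO(k/Q)$ agents are selected. The fictitious votes account for at most $1/Q$ of their total indegree. This changes the ratio by $\bigO(1/Q)$, since $\opt_k(G)\geq1$ for every nonempty unweighted graph.
\end{proof}

\subsection{Exact Mechanisms}
\label{subsec:exact}

To fill the empty seats we reserve a small set of agents, discard their votes, and select as many of them as needed. In general the discarded votes could be the only ones in the graph. This cannot happen when all agents cast the same total weight, which we normalize to one.

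\begin{theorem}
\label{thm:exact}
For all sufficiently large $k$ and all $n$ with $k<n\leq 2^{k^c}$, there is a deterministic SP exact $k$-selection mechanism with an approximation ratio of $1+\bigO(k^{-c/2})$ on graphs in which the outgoing weights of every agent sum to one.
\end{theorem}
\begin{proof}
Let $Q=k^c$, fix a set $F$ of $\lceil k/\sqrt Q\rceil$ agents, and let $k'=k-|F|+\lfloor k/Q\rfloor$, so that $k/2\le k'\le k$. Let $H$ be the subgraph of $G$ induced by $N\sm F$. If $|N\sm F|\leq k'$, let $S=N\sm F$. Otherwise add to $H$ a fictitious agent that gives weight $1/Q$ to each member of $N\sm F$, and let $S$ be the output of the Masked Partition Mechanism with target $k'$. In the first case directly, and in the second by Proposition~\ref{prop:main}, we have
\[
k-|F|\leq|S|\leq k-|F|+(C+1)k/Q\leq k
\quad\text{and}\quad
\deg(S,H)\geq\bigl(1-\bigO(Q^{-1/2})\bigr)\opt_k(H)-k/Q .
\]
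Select $S$ together with the $k-|S|$ members of $F$ of highest indegree in $G\sm F$, breaking ties by index. The votes of $F$ are never used, and no agent can affect its own membership in $S$. The mechanism is thus exact and SP.

The selected members of $F$ are the top $1-\bigO(Q^{-1/2})$ fraction of $F$. As $\opt_k(G\sm F)\leq\opt_k(H)+\deg(F,G\sm F)$, the total indegree of the selected agents is at least
\[
\bigl(1-\bigO(Q^{-1/2})\bigr)\opt_k(G\sm F)-k/Q .
\]
If every agent casts a total weight of one, then $\opt_k(G\sm F)\geq\opt_k(G)-|F|$. Moreover the average indegree is one, so $\opt_k(G)\geq k$. The claimed ratio follows.
\end{proof}

Some assumption on the graph is necessary in Theorem~\ref{thm:exact}. By the impossibility result of~\cite{AFPT}, no finite ratio is achievable if each agent may either cast one vote or abstain.

\section{Discussion}
\label{sec:disc}

We close with some remarks on the scope of the results and with the questions they leave open.

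\medskip
\noindent\textbf{The size of the constants.}
Our results are asymptotic. The exponent $c=1/102$ was chosen to keep the proof simple, and the Masked Partition Mechanism is not a practical proposal. Its role is to show that deterministic mechanisms can be asymptotically optimal.

\medskip
\noindent\textbf{The table.}
The table $(r_{I,\ell})$ is obtained by the probabilistic method, but the mechanism is not randomized. One table, of $\bigO(np\log p)$ bits, is fixed in advance and may be public. All guarantees then hold for every graph, including graphs chosen with knowledge of the table. We do not know an explicit construction.

\medskip
\noindent\textbf{Open problems.}
The main question is whether the condition $n\leq2^{k^c}$ can be removed from Theorem~\ref{thm:main}. When $n$ is arbitrarily large compared to $k$, we know only that the best deterministic ratio lies between $k/(k-1)$ and $2+\bigO(k^{-1/4})$. It would also be interesting to find the true rate of convergence to one, and the smallest number of empty seats that allows a constant ratio.

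\appendix

\section{Proof of Proposition~\ref{prop:main}}
\label{app:main}

We first fix the table and bound the effect of deleting votes. We then show that almost all agents agree with their neighbors on a cheap partition. Finally we bound the number and the value of the selected agents. We write $\|z\|$ for the distance from a real number $z$ to the nearest integer, and $m=k/\mu\geq Q^{72}$.

\medskip
\noindent\textbf{The table.}
The next lemma uses that the matrix $M$ has rank at most $P^2$. It holds for all real arrays at once.

\begin{lemma}
\label{lem:table}
There is a table with entries $r_{I,\ell}\in\{0,1/p,\ldots,(p-1)/p\}$ with the following property. For every real array $(U_{J,\ell})$, there are at most $P^2p$ intervals $I$ for which
\[
\Bigl\|\,r_{I,\ell}+\sum_JM_{IJ}U_{J,\ell}\Bigr\|\leq\frac3p\qquad\text{for at least $3Q$ values of $\ell$.}
\]
\end{lemma}
\begin{proof}
Let $K=P^2p$. For $u,v\in\FF_P$ and $\ell\in\FF_p$ let $Z_{u,v,\ell}=\sum_{J:\,g_J(u)=v}U_{J,\ell}$. Then
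\[
\sum_JM_{IJ}U_{J,\ell}=\frac1P\sum_{u\in\FF_P}Z_{u,g_I(u),\ell}.
\]
Reduce each of the $K$ entries of $Z$ modulo $P$, and round it down to a multiple of $1/p$. Modulo one, this changes the right-hand side by at most $1/p$. There are at most $(Pp)^K$ possible rounded arrays $\tilde Z$.

Choose the entries of the table independently and uniformly, and fix $\tilde Z$. The events
\[
\Bigl\|\,r_{I,\ell}+\frac1P\sum_u\tilde Z_{u,g_I(u),\ell}\Bigr\|\leq\frac4p
\]
are independent, and each has probability at most $9/p$. Let $h=\lceil3Q\rceil$. For a given $I$, the probability that at least $h$ of them occur is at most $\binom ph(9/p)^h\leq9^h/h!\leq2^{-3Q}$. The probability that this happens for at least $K$ intervals is at most $(2^L\,2^{-3Q})^K\le 2^{(2-2Q)K}$. Since $Pp\leq4Q^{35}<2^{2Q-2}$, a union bound over $\tilde Z$ shows that some table has the required property.
\end{proof}

\medskip
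\noindent\textbf{Influence.}
From now on we fix such a table and a graph $G$. Write $d_j=\deg(j,G)$, $\beta_{j,\ell}=\beta_{j,\ell}(G)$, $x=x^k(G)$, and $x^+=x^{k+2a}(G)$. Then $x\leq x^+$ coordinatewise, and $x^+(N)-x(N)\leq2a$. The \emph{influence} of agent $i$ is
\[
\pi_i=\sum_{j:\,d_j>0}x^+_j\,\frac{w(i,j)}{d_j}.
\]
The total influence is $\pi(N)=x^+(N)\leq2k$.

\begin{lemma}
\label{lem:stable}
For every $A\subseteq N$, with $x'=x^k(G\sm A)$, the following hold.
\begin{enumerate}
\item[(a)] $\sum_j|x_j-x'_j|\leq2s\,\pi(A)$.
\item[(b)] $\sum_j|x_j\beta_{j,\ell}-x'_j\beta_{j,\ell}(G\sm A)|\leq3s\,\pi(A)$ for every $\ell$.
\item[(c)] If $s\,\pi(A)<a$ and $0<t\leq k+a$, then $\theta_t(G\sm A)\geq\theta_{t+a}(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta_j$ be the fraction of $d_j$ that comes from $A$, with $\eta_j=0$ if $d_j=0$. Then $\sum_jx^+_j\eta_j=\pi(A)$. For all $d,\theta\geq0$ and $\eta\in[0,1]$ we have
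\begin{equation}
\label{eq:psi}
\psi((1-\eta)d,\theta)\geq(1-\eta)^s\,\psi(d,\theta)\geq(1-s\eta)\,\psi(d,\theta).
\end{equation}
Since $\theta_k(G\sm A)\leq\theta_k(G)$, this gives $x'_j\geq(1-s\eta_j)x_j$. The coordinates that decrease from $x$ to $x'$ therefore lose at most $s\,\pi(A)$ in total. As $x'(N)\leq x(N)$, the others gain at most as much. This proves (a).

If $\eta_j<1$, then $\beta_{j,\ell}=(1-\eta_j)\beta_{j,\ell}(G\sm A)+\eta_j\xi$ for some $\xi\in[0,1]$. So $|\beta_{j,\ell}-\beta_{j,\ell}(G\sm A)|\leq\eta_j$, which also holds if $\eta_j=1$. The $j$th term in (b) is thus at most $|x_j-x'_j|+x_j\eta_j$, and (b) follows from (a).

For (c), let $\theta=\theta_{t+a}(G)$, which we may assume to be positive. Then $\sum_j\psi(d_j,\theta)=t+a$, and $\psi(d_j,\theta)\leq x^+_j$ for all $j$. By~\eqref{eq:psi}, $\sum_j\psi(\deg(j,G\sm A),\theta)\geq t+a-s\,\pi(A)>t$. Hence $\theta_t(G\sm A)>\theta$.
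\end{proof}

Call agent $j$ \emph{weak} if $\pi_j\leq Q^2$. At most $2k/Q^2$ agents are not weak. If $j$ is weak, then $s\,\pi_j\leq Q^4<a$.

\medskip
\noindent\textbf{Good and bad intervals.}
Call an interval $I$ \emph{big} if $x(I)>\mu/2$. Call it \emph{relevant} if $x(I)\leq3\mu$ and $I$ is either $N$ or one of the two halves of a big interval. There are at most $2Lm$ big intervals, and so $\bigO(Qm)$ relevant ones. The interval that Step 2 chooses for a weak agent is relevant. Indeed, its $x'$-mass is at most $2\mu$, that of its parent (if any) exceeds $\mu$, and by Lemma~\ref{lem:stable}(a) these masses are within $2Q^4$ of the $x$-masses.

Let $Y_{I,\ell}=V_{I,\ell}(G)+W_{I,\ell}$, and call $\ell$ \emph{critical} for $I$ if $\|Y_{I,\ell}\|\leq2/p$. A relevant interval $I$ is \emph{good} if $\pi(I)\leq Q^{10}\mu/20$ and fewer than $3Q$ partitions are critical for $I$. The other relevant intervals are \emph{bad}.

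\begin{lemma}
\label{lem:bad}
There are $\bigO(m/Q^9)$ bad intervals.
\end{lemma}
\begin{proof}
Since $\sum_I\pi(I)=L\,\pi(N)\leq2Lk$, only $\bigO(m/Q^9)$ intervals have $\pi(I)>Q^{10}\mu/20$. Let $I$ be any other interval. Using $M_{II}=1$, Lemma~\ref{lem:stable}(b), and the fact that each agent lies in $L$ intervals, we get
\begin{align*}
\Bigl|Y_{I,\ell}-r_{I,\ell}-\sum_JM_{IJ}V_{J,\ell}(G)\Bigr|
&\leq\frac LP\sum_{J\neq I}\bigl|V_{J,\ell}(G\sm I)-V_{J,\ell}(G)\bigr|\\
&\leq\frac LP\cdot\frac{Lp}{\mu}\cdot3s\,\pi(I)\leq\frac{3L^2p\,Q^{12}}{20P}\leq\frac1p .
\end{align*}
The last step holds because $3L^2p^2Q^{12}\leq12L^2Q^{26}\leq20Q^{28}$. Thus every critical $\ell$ satisfies the inequality in Lemma~\ref{lem:table} for the array $U=V(G)$. At most $P^2p\leq8Q^{63}\le 8m/Q^9$ of these intervals can therefore be bad.
\end{proof}

\medskip
\noindent\textbf{Segments.}
The \emph{ideal pair} of agent $j$ is the pair $(I,\ell)$ that Steps 2 and 3 would produce if $G'$ were replaced by $G$. Its interval is relevant. We next identify the places where the actual pair of an agent can differ from the ideal one.

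Let $X_j=\sum_{i\leq j}x_i\in[0,k]$. Say that a real number is \emph{near} an interval $J$ if it is within distance $\mu$ of $[\min_{j\in J}X_j,\max_{j\in J}X_j]$. The \emph{breakpoints} are the following real numbers:
\begin{enumerate}
\item[(i)] the multiples of $\mu$ in $[0,k+\mu]$;
\item[(ii)] for each big interval $J$ with $x(J)\leq3\mu$, the elements of $x(J)+\mu\ZZ$ near $J$;
\item[(iii)] for each good interval $I$ and each $\ell$ critical for $I$, the elements of $p\mu(\nu_{I,\ell}-Y_{I,\ell})+\mu\ZZ$ near $I$, where $\nu_{I,\ell}$ is the integer nearest to $Y_{I,\ell}$.
\end{enumerate}
Each residue class in (ii) and (iii) contributes at most six numbers, so there are $\bigO(Q^2m)$ breakpoints.

Let $\Delta=13Q^{18}$. Cut the sequence $1,\ldots,n$ at both ends of every relevant interval. For every breakpoint $z$, also cut it wherever $X_j$ passes from one of the sets $(-\infty,z-\Delta)$, $[z-\Delta,z+\Delta]$, $(z+\Delta,\infty)$ to another. This divides $N$ into $\bigO(Q^2m)$ runs of consecutive agents, which we call \emph{segments}. A segment is \emph{bad} if it lies in a bad interval, or if its values $X_j$ are within $\Delta$ of a breakpoint. Otherwise it is \emph{good}.

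Let $D$ be the union of the bad segments. The agents with $|X_j-z|\leq\Delta$ have total $x$-mass at most $2\Delta+1$. By Lemma~\ref{lem:bad},
\begin{equation}
\label{eq:badmass}
x(D)\leq\bigO(m/Q^9)\cdot3\mu+\bigO(Q^2m)\cdot(2\Delta+1)=\bigO(k/Q^9).
\end{equation}

\begin{lemma}
\label{lem:agree}
All agents in a good segment $T$ have the same ideal pair $(I,\ell)$, where $I\supseteq T$ is a good interval. Steps 2 and 3 produce this pair for every weak agent in $T$.
\end{lemma}
\begin{proof}
Let $j\in T$, and let $I$ be its ideal interval. Since $I$ is relevant, it contains $T$, and since $T$ is good, so is $I$. Let $z$ range over $[\min_{i\in T}X_i,\max_{i\in T}X_i]$. This range contains no breakpoint, so by (i) the fractional part $\varphi(z)$ of $z/\mu$ is continuous on it. For an interval $J\supseteq I$, the equality $x(J)=(1+\varphi(z))\mu$ would make $z$ a breakpoint of type (ii). So all agents in $T$ have the ideal interval $I$. Likewise, if $Y_{I,\ell}+\varphi(z)/p$ were an integer for some $\ell$, then $\ell$ would be critical and $z$ would be a breakpoint of type (iii). So they also have the same ideal partition.

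Now suppose that $j$ is weak. Let $\varphi=\varphi(X_j)$, and let $\varphi'$ be the value computed in Step 2 from $x'=x^k(G\sm j)$. By Lemma~\ref{lem:stable}(a), $x$ and $x'$ differ by at most $2Q^4$ on every set. Since $X_j$ is at distance more than $\Delta$ from $\mu\ZZ$, it follows that $|\varphi-\varphi'|\leq2Q^4/\mu$.

Let $J$ be an interval containing $j$. We claim that the tests $x(J)\leq(1+\varphi)\mu$ and $x'(J)\leq(1+\varphi')\mu$ have the same outcome. Both succeed if $J$ is not big, and both fail if $x(J)>3\mu$. Otherwise the element of $x(J)+\mu\ZZ$ closest to $X_j$ is a breakpoint. As $\varphi\mu\equiv X_j\pmod\mu$, this gives $|x(J)-(1+\varphi)\mu|>\Delta>4Q^4$, and the claim follows. Thus Step 2 produces $I$.

For Step 3, fix any $\ell$. By Lemma~\ref{lem:stable}(b), the numbers $Y_{I,\ell}+\varphi/p$ and $V_{I,\ell}(G\sm j)+W_{I,\ell}+\varphi'/p$ differ by at most
\[
\frac{3Q^4p}{\mu}+\frac{2Q^4}{p\mu}\leq\frac{\Delta}{p\mu}<\frac1p .
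\]
If $\ell$ is not critical, then $\|Y_{I,\ell}+\varphi/p\|>1/p$. If $\ell$ is critical, then the breakpoints of type (iii) give
\[
\|Y_{I,\ell}+\varphi/p\|=\frac{|\varphi\mu-p\mu(\nu_{I,\ell}-Y_{I,\ell})|}{p\mu}>\frac{\Delta}{p\mu}.
\]
In both cases the two numbers have the same integer part. Hence Step 3 produces the ideal partition.
\end{proof}

\begin{lemma}
\label{lem:cheap}
Let $\ell(j)$ be the ideal partition of $j$. Then $\sum_{j\notin D}x_j\,\beta_{j,\ell(j)}=\bigO(k/Q^4)$.
\end{lemma}
\begin{proof}
Fix a good interval $I$. As $\varphi$ increases through $[0,1)$, the integer $\lfloor Y_{I,\ell}+\varphi/p\rfloor$ changes at most once, and only if $\ell$ is critical. So at most $3Q+1$ partitions occur in ideal pairs with interval $I$.

The quantity $\lfloor Y_{I,\ell}+\varphi/p\rfloor-W_{I,\ell}$ is within $1$ of $V_{I,\ell}(G)$. By~\eqref{eq:beta}, the average of $V_{I,\ell}(G)$ over $\ell$ is at most $L\,x(I)/\mu\leq3L$. Every partition $\ell$ that occurs with $I$ therefore has $V_{I,\ell}(G)\leq3L+2$, that is, $\sum_{j\in I}x_j\beta_{j,\ell}\leq(3L+2)\mu/p$. Summing over these partitions and over the $\bigO(Qm)$ good intervals gives $\bigO(Q^3m\mu/p)=\bigO(k/Q^4)$.
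\end{proof}

\medskip
\noindent\textbf{The upper bound on the number of agents.}
We record the properties of the rounding. Let $I$ be an interval, $T\subseteq I$ a set of consecutive agents, $B$ a block of partition $\ell$, and $y$ as in~\eqref{eq:y}. Since $0\le y_j\leq1$,
\begin{equation}
\label{eq:round}
\bigl|\,|R(I,\ell)\cap T\cap B|-y(T\cap B)\bigr|<1 .
\end{equation}
Moreover $R(I,\ell)$ contains every agent with $y_j=1$ and no agent with $y_j=0$.

The agents that are not weak contribute at most $2k/Q^2$ to $|S|$. A weak agent $j$ selected in Step 1 has $d_j\geq\theta_{k/Q+a}(G)$ by Lemma~\ref{lem:stable}(c), and so $x_j^{k/Q+a}(G)=1$. There are at most $k/Q+a$ such agents.

Call an interval $I$ \emph{safe} if $\theta_I\geq\theta_{k+2a}(G)$. If a weak agent $j$ is selected in Step 4, then its interval is safe, because $\theta_I\geq\theta_{k+a}(G\sm j)\geq\theta_{k+2a}(G)$ by Lemma~\ref{lem:stable}(c). On a safe interval we have $y\leq x^+$, for every partition. By~\eqref{eq:round}, every segment $T$ in a safe interval $I$ satisfies
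\[
|R(I,\ell)\cap T|\leq x^+(T)+p .
\]
The weak agents of a good segment all use one pair $(I,\ell)$, by Lemma~\ref{lem:agree}. Those of a bad segment use at most $Lp$ pairs, since their intervals are relevant and hence contain the segment. Also $x^+(D)\leq x(D)+2a=\bigO(k/Q^9)$ by~\eqref{eq:badmass}. As $Lp=\bigO(Q^8)$, the number of weak agents selected in Step 4 is at most
\[
x^+(N)+Lp\cdot x^+(D)+Lp^2\cdot\bigO(Q^2m)\leq k+2a+\bigO(k/Q)+\bigO(k/Q^{12})=k+\bigO(k/Q).
\]
This proves part 1.

\medskip
\noindent\textbf{The lower bound on the number of agents.}
Let $T$ be a good segment with pair $(I,\ell)$. Since $s\,\pi(I)\leq Q^{41}<a$, Lemma~\ref{lem:stable}(c) gives $\theta_I\geq\theta_{k+a}(G)\geq\theta_{k+a}(G\sm j)$ for all $j$. The members of $R(I,\ell)$ have positive indegree. By Lemma~\ref{lem:agree}, therefore,
\begin{equation}
\label{eq:selected}
\text{every weak agent in $R(I,\ell)\cap T$ is selected.}
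\end{equation}
For $j\notin D$, let $e_j$ and $y_j$ refer to the ideal pair of $j$, and write $\beta_j=\beta_{j,\ell(j)}$. Then $e_j=(1-\beta_j)d_j$. Since $\theta_I\leq\theta_k(G)$, inequalities~\eqref{eq:tail} and~\eqref{eq:psi} give
\begin{equation}
\label{eq:ylow}
y_j\geq\psi(e_j,\theta_I)-1/n\geq(1-\beta_j)^s\,x_j-1/n .
\end{equation}
We collect all losses in one quantity. If there are $q=\bigO(Q^2m)$ segments, let
\[
E=x(D)+(s+1)\sum_{j\notin D}x_j\beta_j+1+pq+2k/Q^2 .
\]
By~\eqref{eq:badmass} and Lemma~\ref{lem:cheap} we have $E=\bigO(k/Q^2)$. Summing~\eqref{eq:round} over the good segments and their blocks, and using~\eqref{eq:selected} and~\eqref{eq:ylow}, we obtain $|S|\geq x(N)-E$. This proves part 2.

\medskip
\noindent\textbf{The value of the selected agents.}
Let $\tau=\theta_{k/Q}(G)$. We claim that
\begin{equation}
\label{eq:tau}
\tau=\bigO\bigl(Q\cdot\opt_k(G)/k\bigr).
\end{equation}
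Indeed, if $\tau>0$, then the entries of $x^{k/Q}(G)$ sum to $k/Q$. By~\eqref{eq:tail}, the agents with $d_j<(1-1/Q)\tau$ contribute at most $1$ to this sum. So at least $k/Q-1$ agents have indegree at least $(1-1/Q)\tau$, which implies~\eqref{eq:tau}.

Every agent with $d_j>\tau$ is selected in Step 1, because $\theta_{k/Q}(G\sm j)\leq\tau$. Let $\bar d_j=\min\{d_j,\tau\}$ and $\Gamma=\sum_j(d_j-\bar d_j)$. Then
\begin{equation}
\label{eq:split}
\deg(S,G)=\Gamma+\bar d(S)\qquad\text{and}\qquad\opt_k(G)\leq\Gamma+\max_{|A|\leq k}\bar d(A).
\end{equation}

We first compare the last maximum with the fractional selection. Let $\theta=\theta_k(G)\leq\tau$. We have $k\theta=x(N)\theta$, and $x_j=1$ whenever $\bar d_j>\theta$. So for $|A|\leq k$,
\[
\bar d(A)\leq k\theta+\sum_j\max\{\bar d_j-\theta,0\}=\sum_jx_j\max\{\bar d_j,\theta\}.
\]
By~\eqref{eq:tail}, an agent with $\bar d_j<(1-1/Q)\theta$ has $x_j\leq1/n$. Hence
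\begin{equation}
\label{eq:frac}
\sum_jx_j\bar d_j\geq(1-1/Q)\max_{|A|\leq k}\bar d(A)-\tau .
\end{equation}

We now compare the fractional selection with $S$. For $j\notin D$ let $\bar e_j=\min\{e_j,\tau\}$, so that $(1-\beta_j)\bar d_j\leq\bar e_j\leq\bar d_j$. Consider a good segment $T$ with pair $(I,\ell)$ and a block $B$ of partition $\ell$. The agents of $T\cap B$ with $y_j=1$ all belong to $R(I,\ell)$. Those with $0<y_j<1$ satisfy $(1-1/Q)\theta_I\leq e_j<\theta_I\leq\tau$. By~\eqref{eq:round}, the number of the latter in $R(I,\ell)$ is at least the sum of their $y_j$ minus one. Therefore
\[
\bar d\bigl(R(I,\ell)\cap T\cap B\bigr)\geq(1-1/Q)\sum_{j\in T\cap B}y_j\bar e_j-\tau .
\]
By~\eqref{eq:ylow},
\[
y_j\bar e_j\geq(1-\beta_j)^{s+1}x_j\bar d_j-\tau/n\geq x_j\bar d_j-\tau\bigl((s+1)x_j\beta_j+1/n\bigr).
\]
Sum these bounds over all good segments and their blocks, and apply~\eqref{eq:selected}. Each agent that is not weak costs at most $\tau$, and $\sum_{j\in D}x_j\bar d_j\leq\tau\,x(D)$. We obtain
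\begin{equation}
\label{eq:value}
\bar d(S)\geq(1-1/Q)\sum_jx_j\bar d_j-\tau E .
\end{equation}
Combining~\eqref{eq:split}, \eqref{eq:frac}, and~\eqref{eq:value} gives
\[
\deg(S,G)\geq(1-1/Q)^2\,\opt_k(G)-\tau(E+1).
\]
By~\eqref{eq:tau} and $E=\bigO(k/Q^2)$, the last term is $\bigO(\opt_k(G)/Q)$. This proves part 3, and with it the proposition. \qed

\end{document}
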